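\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\pmt}[1]{{\begin{pmatrix}#1\end{pmatrix}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\op{Re}}

\title[Maximal analytic extensions of CMC-1 surfaces]
{Maximal analytic extensions of constant mean curvature one
surfaces in de Sitter $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

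\begin{document}

\begin{abstract}
We show that every CMC-1 face in de Sitter $3$-space has a maximal analytic extension, made of countably many branched CMC-1 faces joined along complete light-like lines. For weakly complete faces, we give a necessary and sufficient condition for an analytic extension to exist, with no assumption on singular points, topology or ends. When the holomorphic data are algebraic, an analytic arc can leave the maximal extension only along a curve of self-intersection. As an application, the analytic completeness theorem known for geometric catenoids is extended to all CMC-1 faces invariant under a one-parameter group of isometries.
\end{abstract}
\maketitle

\section*{Introduction}

Space-like surfaces of constant mean curvature one (CMC-1) in de Sitter $3$-space $S^3_1$ are produced from holomorphic data by a Weierstrass-type formula. The resulting maps, called \emph{CMC-1 faces} \cite{F,FRUYY}, usually have singular points, and the formula need not give the whole surface. A typical example is the catenoid on $\C\setminus\{0\}$ with hyperbolic Gauss map $G=z$ and secondary Gauss map $g=z^2+1$. It is weakly complete, yet its image accumulates on light-like lines and continues analytically across them to a second copy of itself \cite{Exc}. One therefore asks which CMC-1 faces can be extended, and where the extension stops.

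Fujimori, Kawakami, Kokubu, Rossman, Umehara, Yamada and Yang \cite{Gcat} call a set \emph{analytically complete} if an analytic arc whose initial part lies in the set never leaves it. This is the arc-symmetry of Kurdyka \cite{K1}, and it rules out analytic extensions. They give a sufficient condition for it \cite[Theorem 3.10]{Gcat} and apply it to \emph{G-catenoids}, the CMC-1 faces invariant under a one-parameter group of isometries with a common fixed point. Going through the eight explicit families, they prove that G-catenoids with a time-like axis are analytically complete, and that the others have analytically complete extensions \cite[Theorem 4.19]{Gcat}. Their criterion allows only cone-like singular points, whereas the generic singular points of CMC-1 faces are cuspidal edges, swallowtails and cuspidal cross caps \cite{FSUY}.

In this paper we treat an arbitrary CMC-1 face $f\colon M\to S^3_1$, with non-constant hyperbolic Gauss map $G$ and Hopf differential $Q$. We prove the following.
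\begin{itemize}
\item There is a real analytic map $\hat f\colon\hat M\to S^3_1$ of a connected surface, through which $f$ factors, whose image $S_f$ contains the image of every analytic extension of $f$. It consists of countably many branched CMC-1 faces and countably many complete light-like lines (Theorem \ref{thm:max}).
\item If $f$ is weakly complete, then it has an analytic extension if and only if there is a divergent singular curve along which $G$ and $Q$ are meromorphic up to the end point (Theorem \ref{thm:crit}). In particular, no complete CMC-1 face has an analytic extension.
\item If $Q/dG^2$ is an algebraic function of $G$, then an analytic arc can leave $S_f$ only along one of countably many curves of self-intersection (Theorem \ref{thm:arc}).
\item If $f$ is invariant under \emph{any} one-parameter group of isometries, then $S_f$ is analytically complete (Theorem \ref{thm:inv}).
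\end{itemize}
The last statement, with Corollary \ref{cor:inv}, contains the completeness and extendability assertions of \cite[Theorem 4.19]{Gcat} and removes the fixed point hypothesis. Symmetry cannot simply be dropped: Example \ref{ex:tail} is a catenoid which has no analytic extension but is not analytically complete. For non-algebraic data we make no claim about arcs.

The closest earlier results, besides \cite{Gcat}, are as follows. Extensions of the exceptional catenoids were constructed in \cite{Exc}, where it is also stated that the other elliptic catenoids and the hyperbolic catenoids have none. The change of variables used there near a light-like line is the model for our ``bridges''. A related blow-up for maximal surfaces is due to Akamine and Fujino \cite{AF}. It was known that a light-like point of a real analytic CMC-1 \emph{immersion} lies on a light-like segment in the surface (see \cite[Remark 4.3]{Gcat}). Finally, \cite{SUY} announces a sufficient condition for unextendability of general analytic maps, assuming weak properness and local main-analyticity. We need neither assumption, but our arguments are specific to the CMC-1 equation.

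Section 1 fixes notation. In Section 2 we construct $\hat M$. In Section 3 we prove its maximality and the criterion for extendability. Section 4 deals with arcs, and Section 5 with invariant surfaces and catenoids. A computation needed in Section 4 is given in Appendix A.

\section{Preliminaries}

\subsection{Analytic maps}
``Analytic'' means real analytic, and ``countable'' allows finite or empty. Connected manifolds are Hausdorff and second countable. An \emph{arc} is a non-constant analytic map of an interval. A germ of an arc is \emph{primitive} if its complexification is injective. We use two standard facts (see \cite{BM,L}).
\begin{enumerate}
\item[(A1)] An analytic subset of a second countable manifold is a countable union of connected analytic submanifolds. These can be chosen so that a given analytic map has constant rank on each.
\item[(A2)] Every germ of an arc can be written $\eta\circ\tau$, with $\eta$ primitive and $\tau$ analytic. If two primitive germs at a point have other common image points arbitrarily near it, they differ by an analytic change of parameter.
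\end{enumerate}

\begin{Definition}
Let $S$ be a subset of an analytic manifold $N$.
\begin{enumerate}
\item $S$ is \emph{analytically complete} \cite{Gcat} if each analytic map $\Gamma\colon[0,1]\to N$ which sends some $[0,\epsilon)$ into $S$ has its whole image in $S$.
\item $S$ is \emph{$2$-complete} if $h(Y)\subset S$ for each analytic map $h\colon Y\to N$ of a connected surface which has rank two somewhere and sends a non-empty open set into $S$.
\end{enumerate}
\end{Definition}

The first property implies the second, because two points of $Y$ can be joined by an arc.

Let $f\colon M\to N$ be an analytic map of a connected surface, of rank two somewhere. As in \cite{Gcat}, an \emph{analytic extension} of $f$ is an analytic map $h\colon Y\to N$ such that $f=h\circ\phi$ for some analytic $\phi\colon M\to Y$, and $h(Y)\ne f(M)$. Here $Y$ is a connected surface, or more generally a connected double-cone manifold of dimension two. All we use about the latter is that it is covered by open sets parametrized by connected analytic surfaces, the parametrizations being diffeomorphisms over the complement of a discrete set.

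\begin{Lemma}\label{lem:ext}
A $2$-complete set containing $f(M)$ contains the image of every analytic extension of $f$.
\end{Lemma}

\begin{proof}
Since $\phi$ has rank two somewhere, $h$ immerses an open set into $f(M)$. Apply the definition to $h$, or, in the double-cone case, successively to a chain of overlapping parametrizations.
\end{proof}

\begin{Lemma}\label{lem:loc}
Let $h_j\colon Y_j\to N$ $(j=1,2)$ be analytic maps of connected manifolds with $h_1(Y_1)\subset h_2(Y_2)$. Then $h_1=h_2\circ\phi$ on some non-empty open set, with $\phi$ analytic.
\end{Lemma}

\begin{proof}
The analytic set $\{(y_1,y_2)\,;\,h_1(y_1)=h_2(y_2)\}$ projects onto $Y_1$. By (A1) and Sard's theorem, the projection is a submersion at some point of one of its submanifolds. Take a local section.
\end{proof}

\subsection{CMC-1 faces}
We follow \cite[Section 1]{FRUYY}. Identify $\R^4_1$ with the Hermitian $2\times2$ matrices, with $\inner XX=-\det X$, so that $S^3_1=\{\det X=-1\}$. Put
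\[
e_1=\pmt{0&1\\1&0},\qquad e_2=\pmt{0&i\\-i&0},\qquad e_3=\pmt{1&0\\0&-1}.
\]
A CMC-1 face on a connected Riemann surface $M$ is locally $f=Fe_3F^*$, where $F$ is a holomorphic null immersion into $\op{SL}(2,\C)$. If $G$ is constant, $f$ is part of a horosphere. This is a hyperplane section, hence analytically complete. \emph{We assume throughout that $G$ is non-constant.} Then
\[
\alpha:=dF\,F^{-1}=\pmt{G&-G^2\\1&-G}\omega,\qquad \omega=q\,dG,\qquad Q=q\,dG^2,
\]
where $q\not\equiv0$ is meromorphic, and $X=f$ solves
\begin{equation}\label{eq:main}
dX=\alpha X+X\alpha^*.
\end{equation}
The local $S^3_1$-valued solutions of \eqref{eq:main} are the maps $FHF^*$ with constant $H\in S^3_1$. If $\alpha$ is allowed to have zeros, we call them \emph{branched} CMC-1 faces. The face $f$ is \emph{weakly complete} if the metric $(1+|G|^2)^2|\omega|^2$ is complete. The isometry $X\mapsto AXA^*$, $A\in\op{SL}(2,\C)$, replaces $G$ by its M\"obius transform $A\star G$ and preserves $Q$.

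For a solution $X$, define real functions $u,c$, a complex function $p$ and a null vector $\ell$ by
\[
TXT^*=\pmt{u&-\bar p\\-p&c},\qquad T:=\pmt{1&-G\\0&1},\qquad
\ell:=\pmt{|G|^2&G\\ \bar G&1}.
\]
Then $|p|^2-uc=1$, $T\ell T^*=\op{diag}(0,1)$ and $u=-2\inner X\ell$. Equation \eqref{eq:main} becomes
\begin{equation}\label{eq:TdX}
T\,dX\,T^*=\pmt{0&u\bar\omega\\u\omega&-2\Re(\bar p\omega)},
\end{equation}
or equivalently
\begin{equation}\label{eq:upc}
du=2\Re(p\,dG),\qquad dp=c\,d\bar G-u\omega,\qquad dc=-2\Re(\bar p\omega).
\end{equation}
So the induced metric is $u^2|\omega|^2$, and the singular set of $f$ is $\{u=0\}$. (Near a pole of $G$, first apply an isometry.) By \eqref{eq:main}, $X_{z\bar z}=u|\omega/dz|^2\ell$. Hence $\Delta X=4\ell/u$, where $\Delta$ is the Laplacian of the induced metric. Thus the data are recovered from the map $X$ alone:
\begin{equation}\label{eq:recover}
G=\frac{(\Delta X)_{12}}{(\Delta X)_{22}},\qquad
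\omega=\frac{(T\,dX\,T^*)_{21}}{(TXT^*)_{11}}.
\end{equation}

\section{Sheets and bridges}

\subsection{Sheets}
We first continue $q$ as a function of $G$. Weierstrass' construction of analytic configurations, with poles and algebraic branch points included \cite[\S\S2--3]{W}, gives a Hausdorff complex $1$-manifold $\mc R$, with uncountably many components, and meromorphic functions $G,q$ on it with the following property.
\begin{quote}
Each pair of meromorphic functions on a connected Riemann surface, the first non-constant and the second not identically zero, is the pull-back of $(G,q)$ by a unique holomorphic map into $\mc R$.
\end{quote}
The forms $Q$, $\omega$ and $\alpha$ are meromorphic on $\mc R$. Let $P$ be the discrete set of poles of $\alpha$, and put $Z:=\mc R\times S^3_1$.

Over $\mc R\setminus P$, the graphs of the local solutions of \eqref{eq:main} foliate $Z$. Let $\mc E$ be the set $(\mc R\setminus P)\times S^3_1$, regarded as a surface with these graphs as charts. Write
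\[
\pi\colon\mc E\to\mc R\setminus P,\qquad \hat f\colon\mc E\to S^3_1
\]
for the projections. Then $\pi$ is a covering map. We call the components of $\mc E$ \emph{sheets}. On each sheet, $\hat f$ is a branched CMC-1 face.

\begin{Definition}
An analytic map $(w,X)$ from a connected manifold to $Z$ is \emph{horizontal} if $w$ is non-constant and \eqref{eq:main}, with $\alpha$ replaced by $w^*\alpha$, holds outside $w^{-1}(P)$.
\end{Definition}

Outside $w^{-1}(P)$, a horizontal map is an analytic map into $\mc E$, since $F(w)^{-1}X(F(w)^*)^{-1}$ is locally constant.

\begin{Lemma}\label{lem:sheet}
{\rm(1)} Let $y,y'\in\mc E$ and $\hat f(y)=\hat f(y')$. If $\hat f$ embeds neighborhoods of $y$ and $y'$ onto the same piece of surface, then $y=y'$.

{\rm(2)} No arc in $\mc E$ is mapped by $\hat f$ onto a segment of a light-like line.
\end{Lemma}

\begin{proof}
(1) By \eqref{eq:recover}, the induced diffeomorphism between the neighborhoods preserves $G$ and $\omega$. So it is holomorphic and preserves $q$. The uniqueness in the property of $\mc R$ gives $\pi(y)=\pi(y')$.

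(2) Along such an arc $u\equiv0$. By \eqref{eq:TdX}, $\ell$ is then parallel to the line, so $G$ is constant along the arc. This is impossible, since $G\circ\pi$ has discrete fibers.
\end{proof}

\subsection{Bridges}
For each $o\in P$, fix a coordinate $z$ centered at $o$ and write
\[
\alpha=\alpha_0(z)z^{-d}\,dz,\qquad N:=\alpha_0(0)\ne0.
\]
Here $d\ge1$ and $N^2=0$. For $\lambda\in\C$, the equations
\[
\dot z=\lambda z^d,\qquad \dot X=\lambda\alpha_0(z)X+\bar\lambda X\alpha_0(z)^*
\]
define an analytic vector field $V_\lambda$ near $\{o\}\times S^3_1$. It is tangent to the sheets and to $\{z=0\}$.

\begin{Lemma}\label{lem:line}
Suppose that a horizontal arc passes through $x=(o,X_0)$. Then there is $\lambda\ne0$, determined by $x$ up to a real factor, with $V_\lambda(x)=0$. The trajectory of $V:=V_{i\lambda}$ through $x$ is the light-like line
\begin{equation}\label{eq:line}
s\longmapsto(o,\,X_0+2is\lambda NX_0)\qquad(s\in\R),
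\end{equation}
and $V_\lambda$ vanishes along this line.
\end{Lemma}

\begin{proof}
Let $(z(t),X(t))$ be the arc, passing through $x$ at $t=0$. For small $t\ne0$ its velocity is $V_{\mu(t)}$, where $\mu=z'/z^d$ has a pole at $t=0$. Since the velocity is bounded, the leading coefficient $\lambda$ of $\mu$ satisfies
\[
\lambda NX_0+\bar\lambda X_0N^*=0.
\]
As $X_0$ is invertible, $NX_0\ne0$. So this equation determines $\lambda$ up to a real factor, and $2i\lambda NX_0$ is a non-zero Hermitian matrix of determinant zero. Along \eqref{eq:line}, the matrices $NX$ and $XN^*=(NX)^*$ are constant, because $N^2=0$. The remaining assertions follow.
\end{proof}

Since $V(x)\ne0$, there is a flow box at $x$, that is, an analytic coordinate system $(s,y)\in\R\times\R^4$ of $Z$ centered at $x$ in which $V=\partial_s$.

\begin{Definition}
A \emph{bridge} at $x$ is a horizontal map which, in a flow box at $x$, has the form
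\[
B(s,t)=(s,\eta(t)),\qquad \eta(0)=0,\quad\eta\text{ primitive}.
\]
The germ at $x$ of its image is called a \emph{bridge germ}.
\end{Definition}

A change of flow box has the form $(s,y)\mapsto(as+\chi_1(y),\chi_2(y))$, so bridge germs do not depend on the box. We take the domain of $B$ so small that $B$ is injective, and that $\eta'(t)\ne0$ and $z\circ B\ne0$ for $t\ne0$. Then $B$ maps $\{t\ne0\}$ diffeomorphically onto an open subset of $\mc E$. By the last assertion of Lemma \ref{lem:line}, $B$ also defines a bridge germ at each point $B(s,0)$.

Let $\hat{\mc E}$ be the disjoint union of $\mc E$ and the set of all bridge germs. Each bridge gives a chart, which sends $(s,t)$ to $B(s,t)\in\mc E$ if $t\ne0$, and to the bridge germ at $B(s,0)$ if $t=0$. We extend $(\pi,\hat f)$ to $\hat{\mc E}$ by sending a bridge germ to its base point.

\begin{Proposition}\label{prop:surface}
The set $\hat{\mc E}$ is a Hausdorff analytic surface with second countable components, and $(\pi,\hat f)\colon\hat{\mc E}\to Z$ is analytic. Each component of $\pi^{-1}(P)$ is a curve which $\hat f$ maps diffeomorphically onto a complete light-like line.
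\end{Proposition}

We call these curves \emph{seams}.

\begin{proof}
Write two bridges at the same point in the same flow box, with curves $\eta_1$ and $\eta_2$. By (A2) there are two possibilities. Either $\eta_1$ and $\eta_2$ differ by a change of parameter, and then the germs coincide and the transition map is analytic. Or, after shrinking, their images meet only at $0$, and then the two charts are disjoint. Hence the charts form an analytic atlas, and distinct points with the same image in $Z$ are separated. Other pairs are separated by $(\pi,\hat f)$, which is analytic in each chart.

The map $(\pi,\hat f)$ is locally injective. So the components are second countable, by the Poincar\'e--Volterra theorem \cite[\S23]{Fo}.

The flow of $V$ carries bridges to bridges, so $\R$ acts on the set of bridge germs based on the line \eqref{eq:line}. Its orbits are connected and open in $\pi^{-1}(P)$. They are therefore the components, and the last assertion follows.
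\end{proof}

\begin{Lemma}\label{lem:lift}
{\rm(1)} Every germ of a horizontal arc has an analytic lift to $\hat{\mc E}$.

{\rm(2)} Let $\Psi=(w,X)$ be a horizontal map near the origin of the $st$-plane, with $w^{-1}(P)=\{t=0\}$. Then $\Psi$ has a continuous lift to $\hat{\mc E}$ near the origin.
\end{Lemma}

\begin{proof}
(1) We may assume that the base point lies over $P$. In a flow box, write the arc as $(s(t),y(t))$. The map $y$ is non-constant, since the axis $\{y=0\}$ lies in $\{z=0\}$. By (A2), $y=\eta\circ\tau$ with $\eta$ primitive. Put $B(s,t)=(s,\eta(t))$. On a non-empty open set, $B$ parametrizes the surface swept out by the arc under the flow of $V$. So $B$ is horizontal there, and hence everywhere by analyticity. In the chart given by this bridge, $t\mapsto(s(t),\tau(t))$ is the desired lift.

(2) Let $B$ be the bridge obtained in (1) from the arc $\Psi(0,t)$. Let $\Pi$ be a compact rectangle about the origin in the domain of $B$. Choose a small open rectangle $O$ about the origin such that $\Psi(O)$ misses $B(\partial\Pi)$. In each half $O\cap\{\pm t>0\}$, the set of points sent into $B(\Pi)$ is non-empty and closed. It is also open, because $\Psi$ is continuous there as a map into $\mc E$, and $B(\op{int}\Pi\cap\{t\ne0\})$ is open in $\mc E$. Hence $\Psi(O)\subset B(\Pi)$. Since $B|_\Pi$ is a homeomorphism onto its image, $B^{-1}\circ\Psi$ gives the lift.
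\end{proof}

\section{Maximal analytic extensions of CMC-1 faces}

Let $f\colon M\to S^3_1$ be a CMC-1 face. Its data $(G,q)$ give a holomorphic map $w$ from $M$ into a component $R$ of $\mc R$, avoiding $P$. Put $\iota:=(w,f)\colon M\to\mc E$, so that $f=\hat f\circ\iota$. Let $\hat M$ be the component of $\hat{\mc E}$ containing $\iota(M)$, and set
\[
S_f:=\hat f(\hat M).
\]
By Proposition \ref{prop:surface}, $\hat M$ is a union of countably many sheets and seams.

\subsection{Maximality}

\begin{Theorem}\label{thm:max}
For every CMC-1 face $f$, the set $S_f$ is the smallest $2$-complete subset of $S^3_1$ containing $f(M)$. In particular, it contains the image of every analytic extension of $f$, and $\hat f\colon\hat M\to S^3_1$ has no analytic extension.
\end{Theorem}

\begin{proof}
By definition, a $2$-complete set containing $f(M)$ contains $\hat f(\hat M)$. In view of Lemma \ref{lem:ext}, it remains to prove that $S_f$ is $2$-complete. Let $h\colon Y\to S^3_1$ be an analytic map of a connected surface which has rank two somewhere and sends a non-empty open set into $S_f$.

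\emph{Step 1.} By Lemma \ref{lem:loc}, $h=\hat f\circ\phi$ on some open set $O$. Shrinking $O$, we may assume that $\phi$ is a diffeomorphism onto a set of regular points in a sheet of $\hat M$.

Call a function on $Y$ \emph{meromorphic} if it is locally a quotient of complex-valued analytic functions. The right-hand sides of \eqref{eq:recover}, with $X=h$, are rational in $h$ and its derivatives and do not depend on coordinates. Their denominators do not vanish identically on $O$, hence not on any open subset of $Y$. So they define meromorphic $G$ and $\omega$ on $Y$. By analytic continuation from $O$, we have $\omega=q\,dG$ for a meromorphic $q\not\equiv0$, and
\begin{equation}\label{eq:persist}
dq\wedge dG=0,\qquad dh=\alpha h+h\alpha^*,\qquad dG\wedge d\bar G\not\equiv0.
\end{equation}
Let $Y_0$ be the dense open set where $G$ and $q$ are analytic and $dG\wedge d\bar G\ne0$. There $G$ is a local complex coordinate in which $q$ is holomorphic. This gives a map $w\colon Y_0\to\mc R\setminus P$. The map $(w,h)\colon Y_0\to\mc E$ is analytic and agrees with $\phi$ on $O\cap Y_0$. We denote it by $\phi$ as well.

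\emph{Step 2.} We show that $\phi$ extends continuously, as a map into $\hat{\mc E}$, to the complement of a countable set. By (A1), $Y\setminus Y_0$ is covered by countably many points and regular analytic curves. Consider one such curve, given by $t=0$ in local coordinates $(s,t)$. We are free to discard countably many of its points.

Dividing the numerator and denominator of $G$ by powers of $t$, we may thus assume that one of $G$, $1/G$ is analytic near the point considered, which we take as the origin. Call this function $G_1$. There are two cases.
\begin{enumerate}
\item[(a)] $G_1(s,0)$ is non-constant. We may assume $\partial_sG_1(0,0)\ne0$, and put $z:=G_1-G_1(0,0)$.
\item[(b)] $G_1(s,0)$ is constant. We may assume $G_1-G_1(0,0)=t^mW$ with $m\ge1$ and $W(0,0)\ne0$, and put $z:=tW^{1/m}$.
\end{enumerate}
In both cases $dz\ne0$ at the origin, and $G$ is a meromorphic function of $z$. After complexifying $(s,t)$, the function $z$ is part of a holomorphic coordinate system $(z,z')$ of $\C^2$. By \eqref{eq:persist}, $\partial q/\partial z'=0$, so $q$ is also a meromorphic function of $z$.

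It follows that $w=\psi\circ z$ for a holomorphic map $\psi$ from a disc into $\mc R$. Thus $(w,h)$ extends to a horizontal map near the origin. In case (a), we discard the discrete set of points of the curve at which $w\in P$. Near the others, $(w,h)$ is a map into $\mc E$. In case (b), $w^{-1}(P)$ is locally either empty or equal to $\{t=0\}$, and Lemma \ref{lem:lift}(2) covers the latter possibility. These local extensions agree on overlaps, since $Y_0$ is dense and $\hat{\mc E}$ is Hausdorff.

\emph{Step 3.} The complement of a countable subset of $Y$ is connected, so the extended map $\phi$ takes values in $\hat M$. Hence $h$ sends all but countably many points into $S_f$.

Now let $y\in Y$ be arbitrary. Take coordinates centered at $y$, and apply this conclusion to the map
\[
(-\epsilon,\epsilon)\times\R\ni(r,\theta)\longmapsto h(r\cos\theta,r\sin\theta),
\]
which satisfies the same hypotheses as $h$. Some point with $r=0$ is sent into $S_f$. Therefore $h(y)\in S_f$.
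\end{proof}

\subsection{A criterion for extendability}
The next lemma shows that bridges are detected by the singular set, whatever the order of the pole.

\begin{Lemma}\label{lem:key}
Let $G$ and $\omega$ be meromorphic on a disc about $z=0$, with $G$ non-constant, and let $0$ be the only pole of $\alpha$. Let $X$ be an $S^3_1$-valued solution of \eqref{eq:main} on the universal cover of the punctured disc. Consider curves $\gamma(t)$, $t>0$, in this cover whose projections extend to arcs passing through $z=0$ at $t=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] Along some such curve, $X$ extends analytically to $t=0$.
\item[(b)] Along some such curve, $u$ vanishes identically.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume either condition. We pull everything back by the complexification of the projected arc. Then $\alpha$ still has a pole at $0$, and the given curve becomes $z=t>0$. It suffices to find the required curves in this new disc. After an isometry, $G(0)=0$. Write
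\[
dG=(g_0z^{m-1}+\cdots)\,dz,\qquad\omega=(\omega_0z^{-d}+\cdots)\,dz\qquad(g_0\omega_0\ne0,\ \ m,d\ge1),
\]
and set
\[
a:=\max(m,d),\qquad b:=\min(m,d)-1,\qquad k:=a-m+1=d-b.
\]
We substitute
\[
z=t\exp(ist^{k-1}),\qquad u=t^aU,\qquad c=t^{-b}C.
\]
The functions $g_1:=t^{-a}\partial_sG$ and $\omega_1:=t^b\omega(\partial_s)$ are analytic near $\R\times\{0\}$ in the $st$-plane. By \eqref{eq:upc},
\begin{equation}\label{eq:UpC}
U_s=2\Re(pg_1),\qquad p_s=t^{a-b}(C\bar g_1-U\omega_1),\qquad C_s=-2\Re(\bar p\omega_1).
\end{equation}

We claim that the restrictions of $U,p,C$ to $s=0$ are analytic at $t=0$. In case (a), $u,p,c$ are analytic. The second equation of \eqref{eq:upc} gives $u=O(t^d)$, and then the first gives $u=O(t^m)$, as required. In case (b), we have $|p|=1$ and $\Re(pG')=0$. So $p=\pm i\overline{G'}/|G'|$ extends analytically to $t=0$, and $c=p_t/\overline{G'}$ has a pole of order at most $m-1$. By the third equation of \eqref{eq:upc}, this order is also at most $d-1$. This proves the claim.

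Since \eqref{eq:UpC} is linear, $U,p,C$ extend analytically to a neighborhood of $\R\times\{0\}$. As $a>b$, the value $p_0:=p(s,0)$ is constant. The relation $|p|^2=1+t^{a-b}UC$ gives $|p_0|=1$.

We now compare leading terms in the $t$-components of the first and third equations of \eqref{eq:upc}. If $k=1$, we get
\[
mU(s,0)=2\Re(p_0g_0e^{ims}),\qquad bC(s,0)=2\Re(\bar p_0\omega_0e^{-ibs}).
\]
If $k\ge2$, then $d>m$, $u_t=O(t^{d-1})$ and $c_t=O(t^{-m})$. This forces $\Re(p_0g_0)=\Re(\bar p_0\omega_0)=0$. Hence
\[
U_s(s,0)=2\Re(ip_0g_0),\qquad C_s(s,0)=-2\Re(i\bar p_0\omega_0)
\]
are non-zero constants. In either case $U(\cdot,0)$ has a simple zero, and so does $C(\cdot,0)$ if $b>0$.

By the implicit function theorem, $U$ vanishes on an analytic curve $s=s(t)$. This gives (b). If $b>0$, there is likewise a curve on which $C=0$. Along it $u,p,c$, and hence $X$, are analytic at $t=0$. If $b=0$, the same holds along $s=0$. This gives (a).
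\end{proof}

\begin{Theorem}\label{thm:crit}
For a weakly complete CMC-1 face $f\colon M\to S^3_1$, the following are equivalent.
\begin{enumerate}
\item $f$ has an analytic extension.
\item $\hat M$ contains a seam.
\item There is an analytic curve $\gamma\colon(0,1]\to M$ of singular points, leaving every compact set as $t\to0$, such that $G(\gamma(t))$ and $Q(\gamma'(t),\gamma'(t))$ extend meromorphically to $t=0$.
\end{enumerate}
If these conditions fail, then $f(M)=S_f$.
\end{Theorem}

\begin{proof}
Let $\Sigma$ be the sheet containing $\iota(M)$. For the metric $(1+|G|^2)^2|\omega|^2$, the map $\iota$ is a local isometry into the complement of the zeros of $\alpha$ in $\Sigma$. Since $M$ is complete, $\iota$ is a covering of this complement, which is then complete. So there are no zeros, and $\iota\colon M\to\Sigma$ is a covering.

If there is no seam, then $\hat M=\Sigma$ and $f(M)=S_f$, so (1) fails by Theorem \ref{thm:max}. If there is a seam, its image is a light-like line. This line is not contained in $f(M)$, by Lemmas \ref{lem:loc} and \ref{lem:sheet}(2). So $\hat f$ is an analytic extension of $f$. Thus (1) and (2) are equivalent.

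As $\hat M$ is connected, (2) holds if and only if one half of some bridge lies in $\Sigma$. By Lemma \ref{lem:lift}(1), this means that $\Sigma$ contains one half of a horizontal arc based over $P$. By Lemma \ref{lem:key}, this is in turn equivalent to the following condition.
\begin{enumerate}
\item[$(*)$] There is an arc $\psi$ in $R$ with $\psi(0)\in P$ whose restriction to small $t>0$ lifts to a curve of singular points in $\Sigma$.
\end{enumerate}
Lifting such a curve to $M$ gives (3). Conversely, assume (3). Then $G\circ\gamma$ and $q\circ\gamma=Q(\gamma',\gamma')/((G\circ\gamma)')^2$ extend meromorphically to a complex disc about $t=0$. They define a holomorphic map $\psi$ into $\mc R$, which equals $\pi\circ\iota\circ\gamma$ for $t>0$. If $\psi(0)\notin P$, the divergent curve $\gamma$ would have finite length. So $(*)$ holds.
\end{proof}

A complete CMC-1 face is weakly complete and has compact singular set \cite[Section 1]{FRUYY}. Hence we obtain:

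\begin{Corollary}\label{cor:compact}
A weakly complete CMC-1 face has no analytic extension if every component of its singular set is compact. In particular, no complete CMC-1 face has an analytic extension.
\end{Corollary}

For regular ends, the criterion can be read off from the secondary Gauss map $g$. Recall from \cite{FRUYY} that $g$ has monodromy in $\op{SU}(1,1)$, that the singular set is $\{|g|=1\}$, and that the Schwarzian derivatives satisfy $S(g)-S(G)=2Q$.

\begin{Corollary}\label{cor:regular}
Let $f$ be a weakly complete CMC-1 face on a compact Riemann surface $\overline M$ with finitely many punctures. Suppose that $G$ is meromorphic on $\overline M$ and that $Q$ has at most double poles. Then $f$ has an analytic extension if and only if, at some puncture, $g$ is single-valued and extends holomorphically with a value of modulus one.
\end{Corollary}

\begin{proof}
At such a puncture, $g=g(0)\exp(iz^n)$ in a suitable coordinate $z$. The positive real axis then satisfies (3) of Theorem \ref{thm:crit}.

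Conversely, let $\gamma$ be as in (3). Since $G$ is a finite branched covering on $\overline M$, the curve $\gamma$ converges to a puncture. After replacing $t$ by a power of $t$, it is analytic at $t=0$, of order $n$ say. Continue $\tilde g:=g\circ\gamma$ to complex $t\ne0$. Schwarz reflection gives
\[
\tilde g(te^{i\theta})\,\overline{\tilde g(te^{-i\theta})}=1\qquad(t>0,\ \theta\in\R).
\]
Let $\Lambda\in\op{SU}(1,1)$ be the monodromy at the puncture. Taking $\theta=2\pi$, we get $\Lambda^n\star\tilde g(t)=\Lambda^{-n}\star\tilde g(t)$. So $\Lambda$ has finite order, and is diagonalizable in $\op{SU}(1,1)$. As $S(g)$ has at most a double pole, after an $\op{SU}(1,1)$-change we have $g=z^\mu h(z)$, with $\mu\in\R$, $h$ holomorphic and $h(0)\ne0$ \cite[Section 2]{FRUYY}. Since $|g|=1$ along $\gamma$, we conclude that $\mu=0$ and $|h(0)|=1$.
\end{proof}

\section{Analytic completeness for CMC-1 faces with algebraic data}

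We say that $f$ has \emph{algebraic data} if $q$ is an algebraic function of $G$, that is, if $R$ is compact. This holds whenever $G$ and $Q$ are pulled back from meromorphic data on a compact Riemann surface. No period condition is required.

A map $\gamma$ defined on $(0,\epsilon)$ is called \emph{Puiseux} if $\gamma(\tau^k)$ extends analytically to $\tau=0$ for some integer $k\ge1$. A map $\gamma$ of an interval is called \emph{odd-analytic} if for each $t_0$ there is an odd $k$ such that $\gamma(t_0+\tau^k)$ is analytic at $\tau=0$. Odd-analytic maps are analytic outside a discrete set, and the identity theorem holds for them.

The following proposition takes the place of the arc-properness hypothesis of \cite{Gcat}.

\begin{Proposition}\label{prop:Puiseux}
Suppose that $f$ has algebraic data. Let $\Gamma$ be an arc in $S^3_1$ defined near $t=0$, and let $\gamma\colon(0,\epsilon)\to\hat M$ be an odd-analytic map with $\hat f\circ\gamma=\Gamma$. Then $\gamma$ is Puiseux.
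\end{Proposition}

\begin{proof}
Put $w:=\pi\circ\gamma$. If $w$ is constant, then $\gamma$ lies in a seam, and the assertion follows from Proposition \ref{prop:surface}.

Otherwise, it suffices to prove that $G\circ w$ is Puiseux as a map into the Riemann sphere. Indeed, $G$ is a finite branched covering on $R$, so $w$ is then Puiseux. For a suitable $k$, the map $(w,\Gamma)(\tau^k)$ is then a horizontal arc. Its lift, given by Lemma \ref{lem:lift}(1), agrees with $\gamma(\tau^k)$ for small $\tau>0$.

If $\inner{\Gamma'}{\Gamma'}\equiv0$, then $\Gamma'$ is parallel to $\ell$ by \eqref{eq:TdX}, and $G\circ w=\Gamma'_{12}/\Gamma'_{22}$ is Puiseux. So we may assume that $\Gamma$ is space-like for $t>0$. We use the arc length $s\in(0,s_0)$ measured from $t=0$. Each of $s$ and $t$ is a Puiseux function of the other.

Let $\mc K$ be the field of complex-valued meromorphic functions on $(0,s_0)$ which are given near $0$ by convergent Laurent--Puiseux series. After shrinking $s_0$, there is an analytic map $A\colon(0,s_0)\to\op{SL}(2,\C)$ with entries in $\mc K$ such that
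\begin{equation}\label{eq:frame}
A\Gamma A^*=e_1,\qquad A\Gamma'A^*=e_2.
\end{equation}
In fact, completing $\Gamma,\Gamma'$ to an orthonormal frame and lifting it to $\op{SL}(2,\C)$ requires only rational operations and square roots.

For fixed $G$, the quantity $x=A(s)\star G$ satisfies $\partial_sx=v(s,x)$, where
\[
v=\Omega_{12}+2\Omega_{11}x-\Omega_{21}x^2,\qquad\Omega:=A'A^{-1}.
\]
By \eqref{eq:frame}, $\Omega e_1+e_1\Omega^*+e_2=0$. This says that
\[
v=k_1x-i\beta,\qquad\beta:=k_0+x+k_2x^2,
\]
with real functions $k_0,k_1,k_2$ of $s$.

Now put $x(s):=A(s)\star G(w(s))$. This is not identically $\infty$, for otherwise $\inner\Gamma\ell\equiv0$ and $\Gamma$ would be null. Choose $s_1$ such that $x(s_1)\ne\infty$, the map $w$ is analytic at $s_1$, and $w(s_1)$ is not a zero or a pole of $dG$ or $Q$. For each $s$ near $s_1$, the function $x=A(s)\star G$ is a coordinate of $R$ near $w(s_1)$. Write
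\[
Q=dx^2/\Xi(s,x),\qquad\text{that is,}\qquad\Xi=(\partial x/\partial G)^2/q.
\]
Then $\Xi$ is algebraic over $\mc K(x)$. Differentiating in $s$ with $G$ fixed gives
\begin{equation}\label{eq:transport}
\Xi_s+v\,\Xi_x=2v_x\Xi.
\end{equation}

For each fixed $s$, apply \eqref{eq:TdX} to the surface moved by $A(s)$, using \eqref{eq:frame}. The $(1,1)$-entry shows that $x(s)$ is real. The $(2,1)$-entry shows that the form $\omega=dx/\Xi$ of the moved surface takes the value $i/(2x(s))$ on $w'(s)$. Hence $x'=v+i\Xi/(2x)$. For real $x$, write $\Xi=E+iJ$ with $E,J$ real. We obtain, along $x=x(s)$,
\begin{equation}\label{eq:two}
D:=E-2x\beta=0,\qquad x'=k_1x-\frac J{2x}.
\end{equation}

Suppose first that $D(s,x)$ does not vanish identically near $(s_1,x(s_1))\in\R^2$. Since $\mc K$ is closed under conjugation, $D$ is algebraic over $\mc K(x)$. So $\sum a_jD^j=0$ for some $a_j\in\mc K[x]$ with $a_0\ne0$. By \eqref{eq:two}, $a_0(s,x(s))=0$ near $s_1$, and hence on $(0,s_0)$. By the Newton--Puiseux theorem, $x(s)$ is Puiseux. Therefore so is $G\circ w=A^{-1}\star x$.

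Suppose next that $D\equiv0$. Replace $A$ by $\op{diag}(r,r^{-1})A$, where $r>0$ solves $2r'/r=-k_1$ on $(0,s_0)$. This preserves \eqref{eq:frame} and the condition $D\equiv0$, and makes $k_1=0$. (The field $\mc K$ is no longer needed.) By \eqref{eq:transport} and Lemma \ref{lem:app}, there are $\lambda\in\R$ and a real polynomial $J_0$ such that $e^{-\lambda s}k_0$ and $e^{\lambda s}k_2$ are constant and $J=e^{2\lambda s}J_0(e^{-\lambda s}x)$. In particular $\Omega$, and hence $A$, extends analytically to $s=0$. By \eqref{eq:two}, the function $y(s):=e^{-\lambda s}x(s)$ satisfies
\[
y'=W(y),\qquad W(y):=-\lambda y-\frac{J_0(y)}{2y}.
\]
This holds near $s_1$, and so, outside a discrete set, on all of $(0,s_0)$.

If $y$ is constant, we are done. Otherwise $y$ is a path in $\R\cup\{\infty\}$ of length $s_0$ for the metric $|\vartheta|$, where $\vartheta:=dy/W$ is a rational $1$-form. So, as $s\to0$, it converges to a point $y_0$ which is not a pole of $\vartheta$, and $s=\int_{y_0}^{y(s)}\vartheta$. Inverting this relation shows that $y$ is Puiseux. Therefore so is $G\circ w$.
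\end{proof}

\begin{Definition}
A point $y\in\hat M$ is a \emph{pinch point} if there is an arc $\sigma(\tau)$ with $\sigma(0)=y$ such that $\hat f\circ\sigma$ is non-constant and even in $\tau$, while $\sigma$ is not even. We denote by $\mc D$ the set of points of $S_f$ with more than one preimage in $\hat M$.
\end{Definition}

Regular points, cuspidal edges and cone-like singular points are not pinch points. Swallowtails and cuspidal cross caps are.

\begin{Lemma}\label{lem:double}
The set $\mc D$ is a countable union of points and analytic curves.
\end{Lemma}

\begin{proof}
Apply (A1) to the set $\{(y,y')\,;\,\hat f(y)=\hat f(y')\}$ in the complement of the diagonal of $\hat M\times\hat M$, and to the map $(y,y')\mapsto\hat f(y)$. Suppose that this map has rank two on one of the submanifolds. Then both projections of that submanifold are submersions, so it contains a point with $y,y'\in\mc E$. This contradicts Lemma \ref{lem:sheet}(1). So the rank is always at most one.
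\end{proof}

The parity argument in the next proof is a familiar one in the theory of arc-symmetric sets (cf.\ \cite{K2}).

\begin{Theorem}\label{thm:arc}
Suppose that $f$ has algebraic data. Let $\Gamma\colon[0,1]\to S^3_1$ be an analytic map with $\Gamma([0,\epsilon))\subset S_f$ and $\Gamma([0,1])\not\subset S_f$. Then $\Gamma$ has a subarc which lies in $\mc D$ and tends to the image of a pinch point. In particular, $S_f$ is analytically complete if $\hat M$ has no pinch points.
\end{Theorem}

\begin{proof}
Extend $\Gamma$ to a slightly larger open interval. By Lemma \ref{lem:loc}, it has an analytic lift $\gamma$ to $\hat M$ near some $t_0\in(0,\epsilon)$. Odd-analytic continuations of $\gamma$ are unique, so there is a maximal one to the right, defined on $[t_0,t_1)$. Since $\Gamma$ leaves $S_f$, we have $t_1\le1$.

By Proposition \ref{prop:Puiseux}, $\sigma(\tau):=\gamma(t_1-\tau^k)$ extends analytically from $\tau>0$ across $\tau=0$ for some $k$. Take the least such $k$. If $k$ were odd, $\sigma$ would continue $\gamma$ beyond $t_1$. So $k$ is even, and $\hat f\circ\sigma(\tau)=\Gamma(t_1-\tau^k)$ is even. The arc $\sigma$ is not even, since otherwise $k/2$ could replace $k$. Thus $\sigma(0)$ is a pinch point, and $\sigma(\tau)\ne\sigma(-\tau)$ for small $\tau\ne0$.
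\end{proof}

\section{Analytic extensions of invariant surfaces and catenoids in $S^3_1$}

\subsection{Invariant surfaces}
Let $\Phi_s(X)=e^{s\kappa}X(e^{s\kappa})^*$, where $0\ne\kappa\in\mathfrak{sl}(2,\C)$, be a one-parameter group of isometries, and let $K$ be its Killing field. We call $f$ \emph{invariant} under $\Phi_s$ if $K$ is tangent to $f$ at its regular points. By Sard's theorem, this holds if $f(M)$ is invariant as a set.

\begin{Theorem}\label{thm:inv}
Let $f$ be a CMC-1 face invariant under a one-parameter group of isometries of $S^3_1$. Then $S_f$ is analytically complete. Hence either $f(M)$ is analytically complete, or $f$ has an analytic extension with analytically complete image.
\end{Theorem}

\begin{proof}
Let $v(G)\partial_G$ generate the M\"obius transformations $e^{s\kappa}$, so that $v\ne0$ is a polynomial of degree at most two. By \eqref{eq:recover}, the local flow induced on the surface moves $G$ by $e^{s\kappa}$ and preserves $Q=q\,dG^2$. Hence $qv^2$ is constant, and $f$ has algebraic data.

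For small $|s|$, the map $\Phi_s\circ\hat f$ sends a non-empty open set into $f(M)$. By Theorem \ref{thm:max}, $S_f$ is therefore invariant under the group. Also, $K$ is tangent to $\hat f$ at all regular points of $\hat M$, by analyticity.

Suppose that an arc $\Gamma$ leaves $S_f$ as in Theorem \ref{thm:arc}. Then so does every $\Phi_s\circ\Gamma$, and each of these has a subarc in $\mc D$. By Fubini's theorem, the map $(s,t)\mapsto\Phi_s(\Gamma(t))$ sends a set of positive area into $\mc D$. By Lemma \ref{lem:double} and analyticity, its rank is at most one everywhere. So $K$ and $\Gamma'$ are linearly dependent along $\Gamma$.

If $K$ had no zero on $\Gamma$, then $\Gamma$ would lie in one orbit, hence in $S_f$. So $K$ vanishes at a point $X_0$ of $\Gamma$. We claim that $\Gamma$ lies in a light-like line.

Assume first that $K$ does not vanish identically along $\Gamma$. The functions $\inner KK$ and $\inner\cdot{X_0}$ are constant on orbits, hence along $\Gamma$, where they equal $0$ and $1$. So $\Gamma'$ and $\Gamma-X_0$ are null and mutually orthogonal. They are therefore parallel, and the claim follows.

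Assume next that $K$ vanishes along $\Gamma$. The zero set of $K$ is the section of $S^3_1$ by a linear $2$-plane, so $\Gamma$ lies in a geodesic. If this geodesic were not light-like, a local lift of $\Gamma$ would pass through a regular point of a sheet. There $K$ restricts to a Killing field of a Riemannian surface which vanishes on a curve. It then vanishes on an open piece of the surface, which is impossible. This proves the claim.

By Lemmas \ref{lem:loc} and \ref{lem:sheet}(2), a local lift of $\Gamma$ lies in a seam. By Proposition \ref{prop:surface}, the whole line then lies in $S_f$, a contradiction.
\end{proof}

Up to conjugation, the group acts on $G$ by $G\mapsto G+s$, or by $G\mapsto e^{\lambda s}G$ with $\lambda\in\C\setminus\{0\}$.

\begin{Corollary}\label{cor:inv}
Let $f$ be a weakly complete invariant CMC-1 face. If the action is $G\mapsto e^{\lambda s}G$ with $\lambda\notin\R$, then $f(M)$ is analytically complete. In the other cases, if $f$ has a singular point, then it has an analytic extension with analytically complete image.
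\end{Corollary}

\begin{proof}
Since $qv^2$ is constant, $R$ is the $G$-sphere and $P\cap R$ is the set of fixed points of the action. The flow lifts to the sheet $\iota(M)$ and preserves its singular set. So the orbit of a singular point is singular, and each singular arc lies in an orbit.

If $\lambda\notin\R$, the orbits in $R\setminus P$ are circles or logarithmic spirals, and condition $(*)$ in the proof of Theorem \ref{thm:crit} fails. In the other cases they are rays or straight lines, and $(*)$ holds. Now apply Theorems \ref{thm:crit} and \ref{thm:inv}.
\end{proof}

The G-catenoids of types T, S and L in \cite{Gcat} all have singular points. They correspond to $\lambda\in i\R$, to $\lambda\in\R$ and to translations, respectively. The remaining values of $\lambda$ give the groups without fixed points.

\subsection{W-catenoids}
A \emph{W-catenoid} is a CMC-1 face on $\C\setminus\{0\}$ for which, up to isometry, $G=z$ and $Q$ is a non-zero constant multiple of $dz^2/z^2$. Their analytic completeness is left in \cite{Gcat} to a later paper. The possible secondary Gauss maps are listed in \cite[Section 1]{Exc}.

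By that list and Corollary \ref{cor:regular}, a W-catenoid has an analytic extension exactly when it is exceptional, that is, when $g=z^m+1$ or $g=(z^m-1)/(z^m+1)$ with an integer $m\ge2$. This agrees with the statements in \cite{Exc} recalled in the introduction.

For the hyperbolic catenoids, $g=(z^\mu-i)/(z^\mu+i)$ with $\mu\notin\R$. The substitution $z\mapsto e^{s/\mu}z$ changes $g$ by an element of $\op{SU}(1,1)$, so these surfaces are invariant with $\lambda=1/\mu$. By Corollary \ref{cor:inv}, their images are analytically complete. For $\Re\mu\ne0$ they have cuspidal edges \cite{Exc}, so \cite[Theorem 3.10]{Gcat} does not apply to them.

Finally, we show that the exceptional arcs of Theorem \ref{thm:arc} do occur.

\begin{Example}\label{ex:tail}
On $M=\C\setminus\{0\}$, put
\[
f=\frac Y{3\sqrt2},\qquad Y:=F_0\pmt{1&1\\1&-1}F_0^*,\qquad F_0:=\pmt{-z^2&2z^{-1}\\-2z&z^{-2}}.
\]
This is a W-catenoid with $G=z$ and $Q=-2\,dz^2/z^2$. Set $\rho=z\bar z$, $\sigma=z+\bar z$ and $\nu=z^3+\bar z^3=\sigma^3-3\sigma\rho$. Then $|\nu|\le2\rho^{3/2}$ on $M$, and
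\begin{gather*}
3\sqrt2\,u=\rho^2+\frac{\nu-1}\rho,\qquad
Y_{11}=\rho^2-\frac{2\nu+4}\rho,\qquad
Y_{22}=4\rho-\frac{2\nu+1}{\rho^2},\\
Y_{12}-Y_{21}=\frac{z-\bar z}{\rho^2}\,(2\rho^3+6\sigma\rho-\sigma^3-2).
\end{gather*}
Moreover, $Y_{12}+Y_{21}$ is a real polynomial in $\sigma$ and $\rho^{\pm1}$. The singular set is compact, so $f(M)=S_f$ and $f$ has no analytic extension.

For $\sigma\ge0$, the equation $2\rho^3+6\sigma\rho=\sigma^3+2$ has a unique positive root $\rho(\sigma)$. It is analytic in $\sigma$, with $\rho(0)=1$ and $\rho/\sigma\to2^{-1/3}$ as $\sigma\to\infty$. Substituting it into the expressions above, with $Y_{12}=Y_{21}$, defines an arc $\Gamma(\sigma)$, $\sigma\ge0$. For small $\sigma$ we have $\sigma^2<4\rho$, so $\Gamma(\sigma)\in f(M)$. By analyticity, all of $\Gamma$ lies in $S^3_1$. Along $\Gamma$,
\[
Y_{11}=-3\rho^2-6\sigma,\qquad Y_{22}=\frac3{\rho^2}-\frac{6\sigma}\rho.
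\]
Thus $Y_{11}$ is unbounded and $Y_{22}$ is bounded. On $M$, however, $|Y_{22}|\to\infty$ at both ends, so any subset of $f(M)$ on which $Y_{22}$ is bounded is itself bounded. Hence $\Gamma$ leaves $f(M)$, and $f(M)$ is not analytically complete.
\end{Example}

\appendix
\section{A property of the equation \eqref{eq:transport}}

\begin{Lemma}\label{lem:app}
Let $k_0(s)$, $k_2(s)$ and $J(s,x)$ be real-valued analytic functions on a rectangle in $\R^2$. Put $\beta=k_0+x+k_2x^2$ and $L:=\beta\,\partial_x-2\beta_x$. Suppose that $\Xi=2x\beta+iJ$ satisfies $\Xi_s=iL\Xi$. Then there are $\lambda\in\R$ and a real polynomial $J_0$ such that $e^{-\lambda s}k_0$ and $e^{\lambda s}k_2$ are constant and $J=e^{2\lambda s}J_0(e^{-\lambda s}x)$.
\end{Lemma}

\begin{proof}
The imaginary and real parts of the equation are
\begin{equation}\label{eq:A}
J_s=2(k_0^2+k_0x-k_2x^3-k_2^2x^4),\qquad LJ=-2k_0'x-2k_2'x^3.
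\end{equation}
Put $\Theta:=\partial_x^5J$. Differentiating five times in $x$ gives
\[
\Theta_s=0,\qquad\beta\Theta_x+3\beta_x\Theta=0.
\]
Suppose that $\Theta\not\equiv0$. Then $\beta_x/\beta$ is independent of $s$. So is $\beta$, because its coefficient of $x$ is $1$. Hence $LJ=0$, so $J/\beta^2$ is independent of $x$, and $\Theta\equiv0$, a contradiction.

Thus $J=\sum_{j=0}^4m_j(s)x^j$. The first equation of \eqref{eq:A} reads
\[
m_0'=2k_0^2,\quad m_1'=2k_0,\quad m_2'=0,\quad m_3'=-2k_2,\quad m_4'=-2k_2^2.
\]
Since $Lx^j=jk_0x^{j-1}+(j-2)x^j+(j-4)k_2x^{j+1}$, the even coefficients of the second equation give
\[
2m_0=k_0m_1,\qquad k_0m_3=k_2m_1,\qquad2m_4=k_2m_3.
\]

If $k_0\not\equiv0$, differentiating the first relation gives $k_0'm_1=k_0m_1'$. So $2k_0=\lambda m_1$ for a constant $\lambda$, and $m_1'=\lambda m_1$. Then $k_0$ and $m_1$ are constant multiples of $e^{\lambda s}$, and $m_0$ is a constant multiple of $e^{2\lambda s}$. If $k_0\equiv0$, then $m_0=0$, and the coefficient of $x$ in the second equation of \eqref{eq:A} gives $m_1=0$.

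In the same way, if $k_2\not\equiv0$, then $2k_2=\tilde\lambda m_3$ for a constant $\tilde\lambda$. In this case $k_2$ and $m_3$ are constant multiples of $e^{-\tilde\lambda s}$, and $m_4$ is a constant multiple of $e^{-2\tilde\lambda s}$. If $k_2\equiv0$, then $m_3=m_4=0$.

When both constants are defined, the relation $k_0m_3=k_2m_1$ gives $\lambda=\tilde\lambda$. When only one is defined we use that one, and when neither is we take $\lambda=0$. In all cases $m_j$ is a constant multiple of $e^{(2-j)\lambda s}$, which proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} S. Akamine and H. Fujino,
\emph{Reflection principle for lightlike line segments on maximal surfaces}, arXiv:2002.07978.

\bibitem{BM} E. Bierstone and P. D. Milman,
\emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{Fo} O. Forster,
\emph{Lectures on Riemann Surfaces}, Springer, 1981.

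\bibitem{F} S. Fujimori,
\emph{Spacelike CMC 1 surfaces with elliptic ends in de Sitter 3-space}, Hokkaido Math. J. \textbf{35} (2006), 289--320.

\bibitem{Exc} S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara and K. Yamada,
\emph{Analytic extension of exceptional constant mean curvature one catenoids in de Sitter 3-space}, Math. J. Okayama Univ. \textbf{62} (2020), 179--195.

\bibitem{Gcat} S. Fujimori, Y. Kawakami, M. Kokubu, W. Rossman, M. Umehara, K. Yamada and S.-D. Yang,
\emph{Analytic extensions of constant mean curvature one geometric catenoids in de Sitter 3-space}, arXiv:2011.06757 (version of July 2022).

\bibitem{FRUYY} S. Fujimori, W. Rossman, M. Umehara, K. Yamada and S.-D. Yang,
\emph{Spacelike mean curvature one surfaces in de Sitter 3-space}, Comm. Anal. Geom. \textbf{17} (2009), 383--427.

\bibitem{FSUY} S. Fujimori, K. Saji, M. Umehara and K. Yamada,
\emph{Singularities of maximal surfaces}, Math. Z. \textbf{259} (2008), 827--848.

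\bibitem{K1} K. Kurdyka,
\emph{Ensembles semi-alg\'ebriques sym\'etriques par arcs}, Math. Ann. \textbf{282} (1988), 445--462.

\bibitem{K2} K. Kurdyka,
\emph{Injective endomorphisms of real algebraic sets are surjective}, Math. Ann. \textbf{313} (1999), 69--82.

\bibitem{L} S. {\L}ojasiewicz,
\emph{Introduction to Complex Analytic Geometry}, Birkh\"auser, 1991.

\bibitem{SUY} K. Saji, M. Umehara and K. Yamada,
\emph{Explicit analytic functions defining the images of simple wave-front singularities}, arXiv:2512.21518.

\bibitem{W} H. Weyl,
\emph{The Concept of a Riemann Surface}, 3rd ed., Addison-Wesley, 1964.

\end{thebibliography}
\end{document}
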